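\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Sharp Liouville theorems for stable solutions]{Sharp Liouville theorems for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded stable solutions of $-\Delta u=f(u)$ in $\real^N$, where $f$ may change sign and may have degenerate zeros. A question of Dancer asks whether they are constant when the equation has no nonconstant bounded stable solution in dimension one. Under a mild hypothesis on the sign changes of $f$, we prove that this is so for $N\leq 10$, which is the optimal range. For real analytic $f$ we obtain, in every dimension, a necessary and sufficient condition for the existence of a nonconstant bounded stable solution. The same arguments give finite Dirichlet energy for solutions which are stable outside a compact set.

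The sharpness of these results follows from a family of stable solutions which we construct for $N\geq 11$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with bounded solutions $u\in C^2(\real^N)$ of
\begin{equation}\label{eq}
-\Delta u=f(u)\ \ \mbox{ in }\real^N,
\end{equation}
where $N\geq 3$ and $f\in C^1(\real)$ is allowed to change sign. We denote by $F$ a primitive of $f$, and by $B_R$ the ball of radius $R$ centered at the origin.

We say that $u$ is \emph{stable outside $B_{R_0}$} if
$$Q(\xi):=\int_{\real^N}\left(|\nabla\xi|^2-f'(u)\xi^2\right)dx\geq 0$$
for all compactly supported Lipschitz functions $\xi$ which vanish in $B_{R_0}$. If this holds with $R_0=0$, then $u$ is \emph{stable}. If it holds for some $R_0$, as it does for solutions of finite Morse index, then $u$ is \emph{stable outside a compact set}.

There are two elementary kinds of bounded stable solutions. The first are the constants $c$ with $f(c)=0$ and $f'(c)\leq 0$. The second are the functions $w(e\cdot x)$, where $|e|=1$ and $w$ is a \emph{layer}, that is, a bounded solution of $-w''=f(w)$ in $\real$ with $w'>0$. A layer with limits $\alpha<\beta$ exists if and only if
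\begin{equation}\label{balance}
f(\alpha)=f(\beta)=0,\qquad F(\alpha)=F(\beta)>F(t)\ \ \ \forall t\in(\alpha,\beta).
\end{equation}

Dancer conjectured that in low dimensions there are no other bounded stable solutions (see \cite{Da,Da2,LWWW}). This is true in the plane \cite{BCN,Da}. The conjecture has two parts. When layers exist, it contains the stable version of De Giorgi's conjecture, which is false for $N\geq 8$ \cite{PW}. When they do not, it predicts a Liouville theorem. We study this second part:
$$\mbox{\emph{If there is no layer, is every bounded stable solution constant?}}\eqno{(D)}$$

The answer depends on $N$ and on $f$. Cabr\'e and Capella \cite{CC} and Villegas \cite{V07} studied radial solutions, and by \cite{V07} the bounded stable ones are constant for every $f$ if $N\leq 10$. For $f(t)=|t|^{p-1}t$ with $p>1$, Farina \cite{Fa} proved that nonzero stable solutions exist exactly when $N\geq 11$ and $p$ is at least the Joseph--Lundgren exponent \cite{JL}
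$$p_N:=1+\frac{4}{N-4-2\sqrt{N-1}}.$$
Dupaigne and Farina \cite{DF10} considered convex nonlinearities. For general $f$ and without symmetry, the best answers to $(D)$ that we know are the following.

\begin{theorem}[\cite{DF22,LWWW}]\label{known}
Let $u$ be a bounded stable solution of (\ref{eq}). Then $u$ is constant in each of these cases:
\begin{enumerate}
\item[i)] (Dupaigne and Farina) $f\geq 0$ and $N\leq 10$.
\item[ii)] (Liu, Wang, Wei and Wu) $N$ is arbitrary, there is no layer, and the zeros of $f$ satisfy the nondegeneracy condition of \cite{LWWW}.
\end{enumerate}
\end{theorem}

Item i) forbids changes of sign. Item ii) holds in all dimensions, so it has to exclude the degenerate zeros which make the dimension matter. Very recently Huang, Zhou and Zou \cite{HZZ} extended the interior H\"older estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} to sign-changing $f$. This does not answer $(D)$: as a layer shows, for such $f$ a bound for $|u|$ gives no scale invariant control of the Dirichlet energy or of the H\"older seminorm (see also \cite{V26}).

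Our first result answers $(D)$ completely for real analytic nonlinearities. Recall that a zero $c$ of $f$ has \emph{order} $k$ if $f^{(k)}$ is the first derivative which does not vanish at $c$.

\begin{theorem}\label{classification}
Let $N\geq 3$ and let $f\in C^\infty(\real)$ have only zeros of finite order (for instance, $f\not\equiv 0$ real analytic). Then (\ref{eq}) has a nonconstant bounded stable solution if and only if at least one of the following holds:
\begin{enumerate}
\item[i)] There exist $\alpha<\beta$ satisfying (\ref{balance}).
\item[ii)] $N\geq 11$ and $f$ has a zero of order $k>p_N$ which is not a local maximum point of $F$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{integer}
The exponent $p_N$ is never an integer for $N\geq 11$. Indeed, it is rational only if $N=j^2+1$ with $j\geq 4$ an integer, and then $p_N=1+4/((j-3)(j+1))\in(1,2)$. The least order allowed in ii) is $7$ for $N=11$, $4$ for $N=12$, $3$ for $13\leq N\leq 15$, and $2$ for $N\geq 16$.
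\end{remark}

\begin{remark}
Let $f(t)=t^3(1-t)(a+t)$ with $a>0$ and $a\neq 1$. This is an unbalanced bistable nonlinearity whose middle zero is degenerate. By Theorem \ref{classification}, it admits a nonconstant bounded stable solution exactly when $N\geq 13$.
\end{remark}

We will deduce Theorem \ref{classification} from two statements about individual solutions, which only need stability outside a compact set. We say that $u$ \emph{has a layer at infinity} if there are points $|x_j|\to\infty$, a unit vector $e$ and a layer $w$ such that $u(x_j+x)\to w(e\cdot x)$ locally uniformly.

For $N\leq 10$ we need neither smoothness of $f$ nor finite order of its zeros. We say that $f$ satisfies (H) on a compact interval $I$ if the following holds.

\medskip

\noindent (H) \emph{There are finitely many interior points of $I$, at which $f\neq 0$, that divide $I$ into closed intervals $J$, each of one of these types:}
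\begin{enumerate}
\item[(a)] \emph{$(t-c)f(t)\leq 0$ in $J$, for some $c\in\real$;}
\item[(b)] \emph{$f$ is nondecreasing in $J$ and has exactly one zero there.}
\end{enumerate}

\medskip

In (a) the point $c$ may lie outside $J$, so every $f\geq 0$ and every $f\leq 0$ satisfies (H). So does every $f$ with isolated zeros which is nondecreasing near those zeros where it passes from negative to positive values. In particular, (H) holds for the nonlinearities of Theorem \ref{classification}. The zeros may be flat.

\begin{theorem}\label{low}
Let $3\leq N\leq 10$, $f\in C^1(\real)$, and let $u$ be a bounded solution of (\ref{eq}) with no layer at infinity. Assume that $f$ satisfies (H) on $[\inf u,\sup u]$.
\begin{enumerate}
\item[i)] If $u$ is stable, then $u$ is constant.
\item[ii)] If $u$ is stable outside a compact set, then $\nabla u\in L^2(\real^N)$ and $u$ has a limit at infinity.
\end{enumerate}
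\end{theorem}

\begin{theorem}\label{high}
Let $N\geq 11$, let $f\in C^\infty(\real)$ have only zeros of finite order, and let $u$ be a bounded solution of (\ref{eq}) with no layer at infinity. Assume that every zero of $f$ in $[\inf u,\sup u]$ of order $k>p_N$ is a local maximum point of $F$. Then conclusions i) and ii) of Theorem \ref{low} hold.
\end{theorem}

\begin{remark}
The range $N\leq 10$ in Theorem \ref{low} and the exponent $p_N$ in Theorem \ref{high} are optimal (see Corollary \ref{optimal}). Item i) of Theorem \ref{low} extends to $N\leq 2$ by adding dummy variables.
\end{remark}

\begin{remark}
We do not know whether (H) can be dropped. Thus $(D)$ remains open, for instance, for $C^1$ nonlinearities which change sign infinitely often near a zero. We also prove nothing about the symmetry of solutions which do have a layer at infinity.
\end{remark}

The proofs compare two rates of growth of
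$$E(R):=\int_{B_R}|\nabla u|^2\,dx.$$
The lower one, Lemma \ref{essential}, is the key idea of Villegas \cite[Lem.~2.1]{V12}. One tests the stability with $x\cdot\nabla u$ times the critical power of $|x|$, cut off to a constant near the origin. The intermediate scales then cause no loss, not even a logarithmic one, and this matters for $N=10$. The nonradial computation behind the lemma is \cite[Lem.~2.1]{CFRS}. It was applied to Liouville theorems for $f\geq 0$ in \cite{DF22}, and was combined with Villegas' truncation in \cite{PZZ}.

The upper bounds, Propositions \ref{upper} and \ref{upper2}, are the new part. We split the energy according to the value of $u$. The values away from the stable constants carry at most a fraction of order $R^{-2}$ of it. For this we set the inequality of Sternberg and Zumbrun \cite{SZ} against the absence of one-dimensional limits, a strategy which we take from \cite{LWWW}. Each zero of $f$ can then be examined separately.

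Section \ref{proofs} contains the proofs of Theorems \ref{low}, \ref{high} and \ref{classification}. In Section \ref{family} we construct, for $N\geq 11$, the stable solutions which give the existence part of Theorem \ref{classification} and the optimality of the other two theorems.

\section{Proof of the main results}\label{proofs}

In the lemmas and propositions of this section, $u$ is a nonconstant bounded solution of (\ref{eq}) which is stable outside $B_{R_0}$, and $I=[\inf u,\sup u]$. By elliptic regularity, $u\in W^{3,p}_{loc}$ for all $p<\infty$, the functions $\nabla u$ and $D^2u$ are bounded, and every sequence of translates of $u$ has a subsequence which converges in $C^2_{loc}$. The letter $C$ denotes constants which may depend on $u$ and $f$, but not on $R$.

If $z\in W^{2,p}_{loc}$ with $p>N$, and $\zeta$ is Lipschitz with compact support, an integration by parts gives
\begin{equation}\label{product}
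Q(z\zeta)=\int z^2|\nabla\zeta|^2-\int z\left(\Delta z+f'(u)z\right)\zeta^2 .
\end{equation}

\begin{lemma}\label{essential}
Let $d=\min\{N-2,\,2+2\sqrt{N-1}\}$. There is a constant $C_N$, depending only on $N$, such that
\begin{equation}\label{growth}
E(r)\leq C_N E(2R_0)+C_N\left(\frac rR\right)^{d}E(R)\ \ \ \mbox{ if }\ 2R_0<r<R/2.
\end{equation}
In particular, if $E(R)=o(R^d)$ as $R\to\infty$, then $\int_{\real^N}|\nabla u|^2\leq C_NE(2R_0)$.
\end{lemma}

\begin{proof}
The function $z=x\cdot\nabla u$ satisfies $\Delta z+f'(u)z=2\Delta u$. Let $\eta$ be Lipschitz, compactly supported and zero in $B_{R_0}$. Since $\nabla u\cdot\nabla z=|\nabla u|^2+\frac12x\cdot\nabla|\nabla u|^2$, two integrations by parts give
$$2\int z\,\Delta u\,\eta^2=\int\left((N-2)\eta^2+2\eta\,x\cdot\nabla\eta\right)|\nabla u|^2-4\int z\eta\,\nabla u\cdot\nabla\eta .$$
Take $\eta=\eta(\rho)$ with $\rho=|x|$, and let $u_\rho$ be the radial derivative of $u$. By (\ref{product}), the inequality $Q(z\eta)\geq 0$ reads
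\begin{equation}\label{radialtest}
\int\Big[\left((N-2)\eta^2+2\rho\eta\eta'\right)|\nabla u|^2-\left(4\rho\eta\eta'+\rho^2\eta'^{\,2}\right)u_\rho^2\Big]\,dx\leq 0 .
\end{equation}
We choose
$$\eta(\rho)=\left\{\begin{array}{ll}
1&\mbox{ if }2R_0\leq\rho\leq r,\\[1mm]
(r/\rho)^{d/2}&\mbox{ if }r<\rho\leq R/2,
\end{array}\right.$$
with $\eta$ affine on $[R/2,R]$ and zero for $\rho\geq R$. If $R_0>0$, we also take $\eta$ affine on $[R_0,2R_0]$ and zero for $\rho\leq R_0$.

For $2R_0<\rho<r$ the integrand in (\ref{radialtest}) is $(N-2)|\nabla u|^2$. For $r<\rho<R/2$ it is
$$\eta^2\Big[(N-2-d)\left(|\nabla u|^2-u_\rho^2\right)+\left(N-1-(d/2-1)^2\right)u_\rho^2\Big],$$
which is nonnegative by the choice of $d$. Its absolute value is at most $C_N|\nabla u|^2$ in $B_{2R_0}$, and at most $C_N(r/R)^d|\nabla u|^2$ in $B_R\setminus B_{R/2}$. This proves (\ref{growth}). For the last assertion let $R\to\infty$ and then $r\to\infty$.
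\end{proof}

Where $\nabla u\neq 0$ we put $\nu=\nabla u/|\nabla u|$ and
$$\cA^2=|D^2u|^2-\big|\nabla|\nabla u|\big|^2=|\nabla u|^2|D\nu|^2 .$$
Elsewhere we put $\cA=0$. The second inequality in the next lemma is that of \cite{SZ}.

\begin{lemma}\label{bochner}
Let $\kappa>0$ and $v=(|\nabla u|^2+\kappa^2)^{1/2}$. If $\zeta$ is Lipschitz, compactly supported and zero in $B_{R_0}$, then
\begin{equation}\label{hessian}
\kappa^2\int\left(\frac{|D^2u|^2}{v^2}+f'(u)\right)\zeta^2\leq\int v^2|\nabla\zeta|^2,
\end{equation}
\begin{equation}\label{sz}
\int\cA^2\zeta^2\leq\int|\nabla u|^2|\nabla\zeta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $\frac12\Delta v^2=|D^2u|^2-f'(u)|\nabla u|^2$ we get
$$v\left(\Delta v+f'(u)v\right)=|D^2u|^2-|\nabla v|^2+\kappa^2f'(u).$$
Since $\nabla v=D^2u\,\nabla u/v$, the difference $|D^2u|^2-|\nabla v|^2$ is bounded below both by $\kappa^2|D^2u|^2/v^2$ and by $\cA^2$. Now use (\ref{product}) and $Q(v\zeta)\geq 0$. The first lower bound gives (\ref{hessian}). The second gives (\ref{sz}) as $\kappa\to 0$.
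\end{proof}

For $j=0,\dots,4$ we consider the annuli
$$A_j=A_j(R)=\{2^{-j}R<|x|<2^{j+1}R\},$$
and we write
$$e(R)=\int_{A_0}|\nabla u|^2,\qquad \hat e(R)=\int_{A_4}|\nabla u|^2 .$$
By a \emph{cutoff for $A_j$} we mean a smooth function $0\leq\eta\leq 1$ which equals $1$ in $A_j$, vanishes outside $A_{j+1}$, and satisfies $R|\nabla\eta|+R^2|D^2\eta|\leq C$. The set of stable constants in $I$ is
$$Z=\{t\in I:\ f(t)=0,\ f'(t)\leq 0\}.$$

\begin{lemma}\label{gap}
Assume that $u$ has no layer at infinity, and let $K\subset I\setminus Z$ be compact. Then there is a constant $C_K$ such that, for all large $R$,
$$\big|A_2\cap\{u\in K\}\big|\leq C_K\,R^{-2}\,\hat e(R).$$
\end{lemma}

\begin{proof}
We claim that there is $\delta>0$ such that
\begin{equation}\label{claim}
\int_{B_1(x)}\cA^2\geq\delta\ \ \ \mbox{ whenever $u(x)\in K$ and $|x|$ is large}.
\end{equation}
Otherwise there are points $|x_j|\to\infty$ with $u(x_j)\in K$ and $\int_{B_1(x_j)}\cA^2\to 0$. Along a subsequence, $u(x_j+\cdot)$ converges in $C^2_{loc}$ to a bounded solution $\tilde u$, which is stable in all of $\real^N$. Since $\tilde u(0)\notin Z$, this solution is not constant.

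The directional derivatives of $\tilde u$ solve $\Delta z+f'(\tilde u)z=0$. The potential is bounded, so a solution which vanishes in an open set vanishes identically \cite{Ar}. Hence there is a ball $B\subset B_1$ in which $\nabla\tilde u\neq 0$. Passing to the limit in $\cA$, we see that $\nabla\tilde u/|\nabla\tilde u|$ is a constant vector $e$ in $B$. The derivatives of $\tilde u$ in the directions orthogonal to $e$ vanish in $B$, and therefore everywhere. Thus $\tilde u(x)=w(e\cdot x)$.

Let us check that $w$ is a layer. The stability of $\tilde u$, tested with wide cutoffs in the directions orthogonal to $e$, shows that the form $q(\xi)=\int_\real(\xi'^{\,2}-f'(w)\xi^2)$ is nonnegative. Let $\theta_L(s)=\theta(s/L)$, where $\theta\in C_c^\infty(\real)$ equals $1$ near $0$. Then
$$q(|w'|\theta_L)=q(w'\theta_L)=\int_\real w'^{\,2}\theta_L'^{\,2}\longrightarrow 0\ \ \mbox{ as }L\to\infty .$$
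By the Cauchy--Schwarz inequality for $q$, the function $|w'|$ is a weak solution of $z''+f'(w)z=0$. Being nonnegative and nontrivial, it never vanishes. So $w$ is a layer, contrary to the hypothesis, and (\ref{claim}) is proved.

We integrate (\ref{claim}) over $A_2\cap\{u\in K\}$ and apply (\ref{sz}) with a cutoff for $A_3$. For large $R$ this gives
$$\delta\,\big|A_2\cap\{u\in K\}\big|\leq|B_1|\int_{A_3}\cA^2\leq CR^{-2}\hat e(R).\qedhere$$
\end{proof}

The next estimate holds in every dimension $N\geq 3$.

\begin{proposition}\label{upper}
If $u$ has no layer at infinity and $f$ satisfies (H) on $I$, then $E(R)=o(R^{N-2})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $K_0\subset I$ be the union of small closed intervals centered at the division points in (H), chosen so that $f\neq 0$ in $K_0$. For each interval $J$ of the division, fix a smooth function $0\leq\chi_J\leq 1$ which equals $1$ in $J\setminus K_0$ and $0$ in $I\setminus J$, and whose derivatives vanish in $I\setminus K_0$. Throughout the proof $R$ is large, and
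$$H=H(R)=\hat e(R)+R^{N-2}.$$

\emph{Step 1. If $J$ is of type (b), then}
\begin{equation}\label{typeb}
\int_{A_0\cap\{u\in J\}}|\nabla u|^2=o(H(R))\ \ \ \mbox{\emph{ as }}R\to\infty .
\end{equation}

We apply (\ref{hessian}) with $\kappa=1/R$ and $\zeta=\chi_J(u)\eta$, where $\eta$ is a cutoff for $A_1$. Note that $\int_{A_2}v^2\leq CH$, that $v$ is bounded, and that $f'(u)\geq 0$ where $\zeta\neq 0$. By Lemma \ref{gap},
$$R^{-2}\int_{A_1}\chi_J(u)^2\frac{|D^2u|^2}{v^2}\leq CR^{-2}\int_{A_2}v^2+C\big|A_2\cap\{u\in K_0\}\big|\leq CR^{-2}H .$$
The Cauchy--Schwarz inequality and the bound $|\nabla u|/R\leq v^2$ now yield
\begin{equation}\label{lone}
\int_{A_1}\chi_J(u)|\Delta u|+\frac1R\int_{A_1}|\nabla u|\leq CH .
\end{equation}

Let $c$ be the zero of $f$ in $J$, and let $\varepsilon>0$ be so small that $I\cap[c-\varepsilon,c+\varepsilon]\subset J\setminus K_0$. Choose a smooth function $\phi$ with $|\phi|\leq\varepsilon$, $\phi(t)=t-c$ for $|t-c|\leq\varepsilon/2$, and $\phi(t)=0$ for $|t-c|\geq\varepsilon$. If $\eta$ is now a cutoff for $A_0$, then (\ref{lone}) gives
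$$\int\phi'(u)|\nabla u|^2\eta=-\int\phi(u)\left(\eta\,\Delta u+\nabla u\cdot\nabla\eta\right)\leq C\varepsilon H,$$
with $C$ independent of $\varepsilon$. The compact set $K=\{t\in J:|t-c|\geq\varepsilon/2\}$ contains no zero of $f$, and $\phi'=\one_J$ in $I\setminus K$. Therefore Lemma \ref{gap} and the boundedness of $\nabla u$ imply
$$\int_{A_0\cap\{u\in J\}}|\nabla u|^2\leq C\varepsilon H+C_\varepsilon R^{-2}\hat e(R).$$
As $\varepsilon$ is arbitrarily small, (\ref{typeb}) follows.

\medskip

\emph{Step 2. Intervals of type (a).} Let $J$ and $c$ be as in (a), and set $W=\chi_J(u)(u-c)^2$. Where $u\in J\setminus K_0$ we have $\Delta W=2|\nabla u|^2-2(u-c)f(u)\geq 2|\nabla u|^2$. Since $\Delta W$ is bounded,
\begin{equation}\label{subharmonic}
\Delta W\geq 2|\nabla u|^2\,\one_{\{u\in J\}}-C\,\one_{\{u\in K_0\}}\ \ \mbox{ in }\real^N .
\end{equation}
We multiply by a cutoff for $A_0$ and integrate by parts twice. As $W$ is bounded, Lemma \ref{gap} gives
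\begin{equation}\label{typea}
\int_{A_0\cap\{u\in J\}}|\nabla u|^2\leq CR^{N-2}+CR^{-2}\hat e(R).
\end{equation}

\medskip

\emph{Step 3. We have $e(R)=O(R^{N-2})$.} Put $D_j=2^{(2-N)j}e(2^j)$ for $j\geq 0$. Adding (\ref{typeb}) and (\ref{typea}) over all the intervals $J$, we find $j_0\geq 4$ such that
$$D_j\leq C+\frac{1}{2\cdot 8^4}\max_{|i|\leq 4}D_{j+i}\ \ \ \ \forall j\geq j_0 .$$
Since $\nabla u$ is bounded, $D_j\leq C4^j$. Hence $M_L=\sup_{j\geq 0}D_j/(1+8^{j-L})$ is finite for every $L$. For $|i|\leq 4$ we have $D_{j+i}\leq 8^4M_L(1+8^{j-L})$, and so
$$M_L\leq\max_{j<j_0}D_j+C+\frac12M_L .$$
Thus $M_L$ is bounded independently of $L$, and $\{D_j\}$ is bounded.

\medskip

\emph{Step 4. Conclusion.} By Step 3, $H(R)=O(R^{N-2})$. So (\ref{typeb}) shows that the intervals of type (b) contribute $o(R^{N-2})$ to $e(R)$.

Moreover, Lemma \ref{gap} now gives $|A_0\cap\{u\in K_0\}|=O(R^{N-4})$, whence $|x|^{2-N}$ is integrable over $\{u\in K_0\}$. Let $J$ be of type (a), and let $\overline W(R)$ be the mean of $W$ over $\partial B_R$. By Green's formula,
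$$\int_{B_R}\left(|x|^{2-N}-R^{2-N}\right)\Delta W=(N-2)|\partial B_1|\left(\overline W(R)-W(0)\right)\leq C .$$
Inserting (\ref{subharmonic}) and letting $R\to\infty$, we obtain
$$\int_{\{u\in J\}}|x|^{2-N}|\nabla u|^2<\infty .$$
So these intervals also contribute $o(R^{N-2})$ to $e(R)$. Since $N\geq 3$, a sum over dyadic annuli gives $E(R)=o(R^{N-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose that $u$ is nonconstant and stable outside $B_{R_0}$. For $N\leq 10$ the exponent of Lemma \ref{essential} is $d=N-2$. That lemma and Proposition \ref{upper} give
$$\int_{\real^N}|\nabla u|^2\leq C_NE(2R_0).$$
If $R_0=0$ this is a contradiction, which proves i). In general, the Sobolev inequality provides a constant $c$ such that $u-c\in L^{2N/(N-2)}(\real^N)$. Since $u$ is Lipschitz, $u\to c$ at infinity. This proves ii).
\end{proof}

For $N\geq 11$ we have $d=2+2\sqrt{N-1}<N-2$, and Proposition \ref{upper} is not enough. We improve it by using the orders of the zeros. The Joseph--Lundgren exponent enters through the equivalence
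\begin{equation}\label{jl}
N-2-\frac{4}{k-1}<2+2\sqrt{N-1}\ \ \Longleftrightarrow\ \ k<p_N\qquad(k>1).
\end{equation}

\begin{proposition}\label{upper2}
Under the hypotheses of Theorem \ref{high}, there is $\sigma<2+2\sqrt{N-1}$ such that $E(R)=O(R^\sigma)$ as $R\to\infty$.
\end{proposition}

\begin{proof}
The set $Z$ is finite. Suppose that $c\in Z$ has order $k$ and is not a local maximum point of $F$. Then $k\geq 2$, because $f'(c)\leq 0$. Also $k<p_N$, by hypothesis and Remark \ref{integer}. By (\ref{jl}) we can fix $\sigma\in(2,2+2\sqrt{N-1})$ such that $\sigma\geq N-2-4/(k-1)$ for all these zeros.

Proposition \ref{upper} gives $E(R)=O(R^{N-2})$. It is therefore enough to prove that, for $\sigma\leq s\leq N-2$,
\begin{equation}\label{bootstrap}
E(R)=O(R^s)\ \ \Longrightarrow\ \ E(R)=O(R^{s-2}+R^\sigma),
\end{equation}
and to apply this finitely many times. So assume that $E(R)=O(R^s)$.

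Fix $\varepsilon>0$ so small that every $c\in Z$ is at distance greater than $3\varepsilon$ from the other zeros of $f$; one more smallness condition is imposed below. Let $K=\{t\in I:\mathrm{dist}(t,Z)\geq\varepsilon\}$. Since $s>2$, Lemma \ref{gap} and a dyadic sum give
\begin{equation}\label{mu}
\big|B_R\cap\{u\in K\}\big|\leq CR^{s-2}\ \ \ \ \forall R\geq 1 .
\end{equation}
Thus $\{u\in K\}$ contributes $O(R^{s-2})$ to $E(R)$. The set $\{u\in Z\}$ contributes nothing, since $\nabla u=0$ a.e.\ on it.

It remains to consider the sets $\{c<u<c+\varepsilon\}$ and $\{c-\varepsilon<u<c\}$ for $c\in Z$. Replacing $u$ by $\pm(u-c)$, and changing $f$ accordingly, we may assume that $c=0$ and that the set in question is
$$G=\{0<u<\varepsilon\}.$$
Let $k$ be the order of the zero. Take a smooth function $0\leq\chi\leq 1$ with $\chi(t)=1$ for $t\leq\varepsilon$ and $\chi(t)=0$ for $t\geq 2\varepsilon$. Observe that $I\cap[\varepsilon,2\varepsilon]\subset K$.

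\medskip

$\bullet$ Suppose that $f<0$ in $(0,2\varepsilon]$. The function $W=\chi(u)(u^+)^2$ is bounded and of class $C^{1,1}$. For some $c_0>0$ it satisfies
\begin{equation}\label{absorb}
\Delta W\geq 2|\nabla u|^2\,\one_G+c_0W^{(k+1)/2}-C\,\one_{\{u\in K\}}\ \ \mbox{ a.e.}
\end{equation}
By (\ref{mu}), its spherical mean satisfies
$$|\partial B_1|\,r^{N-1}\,\overline W'(r)\geq c_0\int_{B_r}W^{(k+1)/2}-Cr^{s-2}\ \ \ \ \forall r\geq 1 .$$
If $\liminf_{r\to\infty}\overline W(r)>0$, Jensen's inequality would give $\overline W'(r)\geq c_1r$ for large $r$, with $c_1>0$. This is impossible, because $W$ is bounded. Hence $\overline W(r_j)\to 0$ along some sequence $r_j\to\infty$.

Integrating the inequality $\overline W'(t)\geq -Ct^{s-1-N}$ between $r$ and $r_j$, we get $\overline W(r)\leq Cr^{s-N}$. So $\int_{B_R}W\leq CR^s$ for $R\geq 1$. Testing (\ref{absorb}) with a standard cutoff between $B_R$ and $B_{2R}$, we conclude that
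$$\int_{G\cap B_R}|\nabla u|^2\leq CR^{-2}\int_{B_{2R}}W+CR^{s-2}\leq CR^{s-2}.$$

\medskip

$\bullet$ Suppose that $f>0$ in $(0,2\varepsilon]$. Then $0$ is not a local maximum point of $F$, so $k\geq 2$ and $N-2-4/(k-1)\leq\sigma$. Since $tf'(t)/f(t)\to k$ as $t\to 0$, we may assume that $\varepsilon$ was chosen so that
$$tf'(t)\geq\tfrac32f(t),\qquad f(t)\geq c_0t^k\ \ \ \ \forall t\in(0,\varepsilon],$$
with $c_0>0$. We use a localized form of a test function of \cite{Fa}. Put $w=\chi(u)u^+$, $q=(k+1)/(k-1)$ and $\zeta=\eta^q$, where $\eta$ is a cutoff for $A_0$ and $R$ is large. Define
$$X=\int|\nabla(w\zeta)|^2,\qquad Y=\int_Gf(u)w\zeta^2,\qquad T=\int w^2|\nabla\zeta|^2+R^{s-2}.$$
Almost everywhere outside $\{u\in K\}$ we have
$$|\nabla(w\zeta)|^2=\nabla u\cdot\nabla(w\zeta^2)+w^2|\nabla\zeta|^2 .$$
Hence the equation, tested with $w\zeta^2$, and (\ref{mu}) give $X\leq Y+CT$. On the other hand, $Q(w\zeta)\geq 0$ and (\ref{mu}) give $\frac32Y\leq X+CT$. It follows that $X+Y\leq CT$.

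By Young's inequality, for every $\delta>0$,
$$w^2|\nabla\zeta|^2\leq CR^{-2}w^2\eta^{2q-2}\leq\delta\,w^{k+1}\zeta^2+C_\delta R^{-2q}\,\one_{A_1}.$$
Moreover, $\int w^{k+1}\zeta^2\leq Y/c_0+CR^{s-2}$. Taking $\delta$ small we can absorb $Y$. Since $N-2q=N-2-4/(k-1)\leq\sigma$, we obtain
$$\int_{G\cap A_0}|\nabla u|^2\leq X\leq C\left(R^\sigma+R^{s-2}\right).$$
A dyadic sum gives the same bound over $G\cap B_R$.

\medskip

This proves (\ref{bootstrap}), and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
If $u$ is nonconstant and stable outside $B_{R_0}$, then $E(R)=o(R^d)$ by Proposition \ref{upper2}. We apply Lemma \ref{essential} and conclude as in the proof of Theorem \ref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that neither i) nor ii) holds. Then there is no layer, so no solution has a layer at infinity. By Theorem \ref{low} if $N\leq 10$, and by Theorem \ref{high} if $N\geq 11$, every bounded stable solution is constant.

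If i) holds, there is a layer $w$. The solution $w(x_1)$ is stable, by (\ref{product}) with $z=w'(x_1)>0$ and $\zeta=\xi/z$.

If ii) holds at the zero $c$, then $(t-c)f(t)>0$ on at least one side of $c$. After replacing $u$ by $\pm(u-c)$, we may assume that $c=0$ and that $f>0$ to the right of $0$. Theorem \ref{radial} below, with $p=k$, provides the required solution.
\end{proof}

\section{A family of stable solutions}\label{family}

For pure powers the following result is classical (see \cite{JL,Fa}). As in that case, the proof compares the solution with an explicit singular one.

\begin{theorem}\label{radial}
Let $N\geq 11$ and $p>p_N$. Assume that $f\in C^1(\real)$, that $f(0)=0$, and that $t^{1-p}f'(t)$ has a finite positive limit as $t\downarrow 0$. Then, for every small $\alpha>0$, equation (\ref{eq}) has a stable, radially decreasing solution with $u(0)=\alpha$ and
$$0<u(x)\leq C|x|^{-2/(p-1)}\ \ \ \ \forall x\neq 0 .$$
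\end{theorem}

\begin{proof}
After a dilation we may assume that the limit equals $p$. Put $\gamma=2/(p-1)$ and $\Lambda=\gamma(N-2-\gamma)$. The condition $p>p_N$ means that $N/2-2-\gamma>\sqrt{N-1}$. Therefore
$$p\Lambda=(\gamma+2)(N-2-\gamma)=\frac{N^2}{4}-\left(\frac N2-2-\gamma\right)^2<\frac{(N-2)^2}{4}.$$
Choose $\delta\in(0,1)$ such that
$$h:=\frac{1+\delta}{1-\delta}\,p\Lambda<\frac{(N-2)^2}{4}.$$
Let $\alpha$ be so small that $(1-\delta)pt^{p-1}\leq f'(t)\leq(1+\delta)pt^{p-1}$ in $(0,\alpha]$. Then $(1-\delta)t^p\leq f(t)\leq(1+\delta)t^p$ in the same interval. The function
$$U(r)=\left(\frac{\Lambda}{1-\delta}\right)^{1/(p-1)}r^{-\gamma}$$
solves $-\Delta U=(1-\delta)U^p$ away from the origin.

Let $u$ be the regular radial solution with $u(0)=\alpha$, and let $(0,r_1)$ be the maximal interval in which $0<u<U$. There $u$ is decreasing, because $f>0$ in $(0,\alpha]$. Suppose that $r_1<\infty$. If $u(r_1)=U(r_1)$, we put $z=U-u$ and find
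$$-\Delta z\leq(1-\delta)(U^p-u^p)\leq(1-\delta)pU^{p-1}z\leq h\,r^{-2}z .$$
If $u(r_1)=0$, we put $z=u$ and find
$$-\Delta z\leq(1+\delta)U^{p-1}z\leq h\,r^{-2}z .$$
In both cases $z>0$ in $(0,r_1)$ and $z(r_1)=0$. Since $2\gamma<N-2$, we have $z\in H_0^1(B_{r_1})$ and $r^{N-1}zz'\to 0$ as $r\to 0$. Multiplying by $z$ and integrating, we get
$$\int_{B_{r_1}}|\nabla z|^2\leq h\int_{B_{r_1}}\frac{z^2}{|x|^2},$$
which contradicts Hardy's inequality. Hence $r_1=\infty$.

Finally, $f'(u)\leq(1+\delta)pU^{p-1}=h|x|^{-2}$, so $u$ is stable by Hardy's inequality.
\end{proof}

\begin{corollary}\label{optimal}
Let $N\geq 11$, and let $f\in C^\infty(\real)$ have a zero of finite order $k>p_N$ which is not a local maximum point of $F$; for instance, $f(t)=t^7$. Then (\ref{eq}) has a nonconstant bounded stable solution $u$ with no layer at infinity and with $\nabla u\notin L^2(\real^N)$. In particular, both conclusions of Theorem \ref{low} fail in every dimension $N\geq 11$, and the condition on the zeros in Theorem \ref{high} cannot be relaxed.
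\end{corollary}

\begin{proof}
We normalize the zero as in the proof of Theorem \ref{classification} and apply Theorem \ref{radial}. The resulting solution has a limit at infinity, so it has no layer at infinity. It is stable and nonconstant, so Lemma \ref{essential} with $R_0=0$ gives $E(R)\geq c_0R^{2+2\sqrt{N-1}}$ for large $R$, with $c_0>0$. The example is admissible because $p_N\leq p_{11}<7$.
\end{proof}

\end{document}
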